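\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1.}\ }
\newcommand{\qedbox}{\hfill$\square$\smallskip}

\begin{document}
\title{Exactly optimal excitations for discrete breathers in damped
nonlinear oscillator networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which antiperiodic excitation best sustains a one-site discrete
breather in a damped Klein--Gordon network. Among all waveforms of given
period, amplitude and impulse, a rectangular pulse tolerates strictly more
damping than any other, and the square wave is the unique waveform with the
lowest threshold amplitude. We also prove that the threshold falls strictly
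whenever a symmetric pulse is enlarged pointwise. These statements are exact
at finite damping and coupling. For the hard $\phi^4$ potential they hold in
an explicit parameter range, which contains the values for which the effect
of the impulse was reported numerically, and an exponentially stable breather
appears at the threshold. For the sine-Gordon potential the optimality and
comparison results hold at sufficiently small coupling and impulse.
\end{abstract}
\maketitle

\section{Introduction}

Networks of anharmonic oscillators can support time-periodic, spatially
localized motions called discrete breathers \cite{MA,FG}. In a damped network
they need a supply of energy. With periodic driving they can be continued from
the uncoupled limit \cite{SM}, and their bifurcations have been studied
numerically in detail \cite{Marin,MF}. Sufficient conditions for their absence
are also known \cite{Hennig}. In the hard $\phi^4$ chain with staggered
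harmonic driving, computations show that breathers exist only above a
threshold amplitude \cite{Cubero}.

Cuevas-Maraver, Chac\'on and Palmero \cite{CCP} asked how this threshold
depends on the waveform. They proposed that it is governed by the
\textit{impulse} delivered in half a period, and experiments on an electrical
lattice followed \cite{Palmero}. The evidence in Ref.~\cite{CCP} consists of
computations for two one-parameter families of elliptic waveforms and an
energy argument for isolated oscillators. In one family the threshold decreases
as the impulse grows. In the other it is smallest at elliptic parameter
$m\simeq0.664$, while the impulse is largest at $m\simeq0.717$. This leaves open
when an impulse principle is exactly true, and which of all waveforms is best.

The closest results we know concern the entrainment of weakly forced limit
cycles. There the locking range has been optimized in the averaged phase
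equation \cite{Harada}, and Tanaka \cite{Tanaka} obtained square and pulse-like
optima under amplitude and area constraints. Such first-order theories, like
the Melnikov approximation at weak damping, pair the excitation with a fixed
response function. At finite damping the response itself depends on the
excitation, so they do not identify the exact optimum.

Here we solve the optimization problem for the full lattice equations, over all
bounded antiperiodic waveforms. The main step is to show that the derivative of
the critical damping with respect to the excitation always has a single hump
per half-period. Only this shape is needed to find the optimum. It also gives
an exact impulse principle for nested pulses.

Section II defines the model, and Sec.~III states the results, first for the
$\phi^4$ potential and then for the sine-Gordon potential. Section IV explains
and proves them. Section V summarizes their scope.

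\section{Model system}

Consider a finite or countable connected bipartite graph in which every site
has $z\ge2$ neighbors, such as an even ring or the lattice $\mathbb Z^D$. The
equations of motion are
\begin{equation}
\ddot u_n+\alpha\dot u_n+V'(u_n)+C\sum_{j\sim n}(u_n-u_j)=\sigma_nF(t),
\qquad C\ge0. \label{eq:model}
\end{equation}
Except in Theorem~\ref{th:general}, $V(u)=u^2/2+u^4/4$ and $\sigma_n=\pm1$ on the
two sublattices. For a chain this is the hard model of
Refs.~\cite{Cubero,CCP}.

Fix the period $T=2\pi/\omega$. An \textit{excitation} is a bounded measurable
function that is antiperiodic, $F(t+T/2)=-F(t)$. Functions equal almost
everywhere are identified. The amplitude and impulse of $F$ are
\[
f_0=\|F\|_\infty,\qquad I=\int_0^{T/2}|F(t)|\,dt .
\]
This is the impulse of Ref.~\cite{CCP} when $F\ge0$ on $(0,T/2)$. We call $F$ a
\textit{pulse} if it is even, and nonnegative and nonincreasing on $(0,T/4)$.
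For $0<I\le f_0T/2$ the \textit{rectangular pulse} is defined on $|t|\le T/4$ by
\[
\Pi_{f_0,I}(t)=\begin{cases}f_0,&|t|\le I/(2f_0),\\0,&\text{otherwise}.\end{cases}
\]
It is the square wave when $I=f_0T/2$.

By a \textit{breather} we mean an antiperiodic solution of
Eq.~(\ref{eq:model}) with one excited site, labelled $0$:
\begin{equation}
\omega/2<\|u_0\|_\infty\le2\omega,\qquad
\|u_n\|_\infty\le\omega/2\quad(n\ne0). \label{eq:class}
\end{equation}
We work in the range
\begin{equation}
1+zC\le0.12\,\omega^2,\qquad zC\le0.08\,\omega^2,\qquad I\le0.08\,\omega^2.
\label{eq:range}
\end{equation}
The last condition holds for every waveform if
$f_0\le f_{\max}\equiv0.08\,\omega^3/\pi$. The chain with $C=1$, $\omega=5$ and
$f_0\le3$ studied in Ref.~\cite{CCP} satisfies (\ref{eq:range}). No assumption
is made on the size of $\alpha$, and it is convenient to allow negative values
as well.

Lemma~\ref{lem:bounds} shows that solutions stay away from the boundary of the
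region (\ref{eq:class}). A one-site breather continued from $C=0$ therefore
remains in this class throughout the range (\ref{eq:range}).

\section{Exact results}

Theorems \ref{th:crit}--\ref{th:stab} assume (\ref{eq:range}). The first one
introduces the quantity to be optimized.

\begin{theorem}\label{th:crit}
For every excitation $F$, the real values of $\alpha$ for which a breather
exists form a nonempty compact interval. Its right end is the critical damping
$\alpha_c[F]$. If $F$ is even, the interval is $[-\alpha_c[F],\alpha_c[F]]$. For
every breather, $\sigma_nu_n$ approaches a site-independent oscillation
exponentially with the distance from site $0$.
\end{theorem}

Our main result identifies the best excitation.

\begin{theorem}\label{th:opt}
Let $0<I\le f_0T/2$. Every excitation $F$ with amplitude at most $f_0$ and
impulse at most $I$ satisfies
\[
\alpha_c[F]\le\alpha_c[\Pi_{f_0,I}],
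\]
with equality if and only if $F$ is a time translate of $\Pi_{f_0,I}$.
\end{theorem}

Thus, at any damping $\alpha\ge0$, some excitation within the two constraints
sustains a breather if and only if the rectangular pulse does. The strict
inequality shows that period, amplitude and impulse do not determine the
critical damping of a given waveform. They determine the best achievable
value, which increases strictly with the impulse. Adding impulse also helps in
the following situation.

\begin{theorem}\label{th:nested}
If $\tilde F\ne F$ are pulses and $\tilde F\le F$ on $(0,T/4)$, then
$\alpha_c[\tilde F]<\alpha_c[F]$.
\end{theorem}

Now fix $\alpha>0$. For a waveform $w$ of unit amplitude, let $f_{\rm th}[w]$ be
the least $f_0\le f_{\max}$ for which $f_0w$ sustains a breather, and put
$f_{\rm th}[w]=\infty$ if there is none.

\begin{corollary}\label{cor}
(a) If $w$ is a pulse and $0\le f_0\le f_{\max}$, a breather exists if and only
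if $f_0\ge f_{\rm th}[w]$.

(b) Let $f_{\rm th}[w]<\infty$. Let $w_{\rm r}$ be the rectangular pulse with the
amplitude and impulse of $w$, and $w_{\rm sq}$ the unit square wave. Then
\[
f_{\rm th}[w]\ge f_{\rm th}[w_{\rm r}]\ge f_{\rm th}[w_{\rm sq}],
\]
and each inequality is strict unless its two waveforms are translates.

(c) The threshold of the elliptic waveform
$\mathrm{sn}(2K(m)\omega t/\pi;m)$ is strictly decreasing in $m\in[0,1)$ wherever
it is finite.
\end{corollary}

Part (a) proves the threshold behavior found in Ref.~\cite{Cubero}, and part
(c) proves the monotonicity found in Ref.~\cite{CCP}. By part (b), every elliptic
waveform of that paper with $m<1$, including the optimum at $m\simeq0.664$, is
strictly outperformed by a waveform with the same impulse.

The threshold of a pulse is also the threshold for stable breathers.

\begin{theorem}\label{th:stab}
Let $0<\alpha<2$ and let $w$ be a pulse with $f_{\rm th}[w]<f_{\max}$. For every
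$f_0>f_{\rm th}[w]$ sufficiently close to $f_{\rm th}[w]$, the excitation $f_0w$
sustains a breather that is exponentially asymptotically stable against
perturbations in $\ell^2\times\ell^2$.
\end{theorem}

Finally, the optimality and comparison results are not special to the quartic
potential.

\begin{theorem}\label{th:general}
Let $V$ be even and real analytic with $V''(0)>0$, and let the signs $\sigma_n$ be
arbitrary. Let $U$ solve $\ddot U+V'(U)=0$ with minimal period $T$. Assume that
$V'>0$ on $(0,\|U\|_\infty]$, that the period has nonzero derivative with respect
to the energy at $U$, and that $V''(0)\ne k^2\omega^2$ for all odd $k$.

Then there are $\varrho,C_0,I_0>0$ with the following property. Replace
(\ref{eq:class}) by the conditions that $u_0$ is uniformly within $\varrho$ of a
translate of $U$ and $\|u_n\|_\infty<\varrho$ for $n\neq0$. Then Theorems
\ref{th:crit}--\ref{th:nested} and Corollary~\ref{cor} hold for $C\le C_0$ and
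$I\le I_0$, with $f_{\max}=2I_0/T$.
\end{theorem}

This covers the uniformly driven Frenkel--Kontorova model,
$V'(u)=\sin(2\pi u)/(2\pi)$, for every $0<\omega<1$ other than
$1/3,1/5,\dots$, and the $\phi^4$ model for every $\omega>1$.

\section{Discussion and proofs}

The idea is to prescribe the phase of the breather and treat the damping as an
unknown. Each phase then has exactly one breather and one damping value, and
$\alpha_c$ is the maximum of that value over the phase. At a maximum, the
derivative with respect to the excitation is a sum over the components of an
adjoint mode. The shape of this sum gives Theorems \ref{th:opt} and
\ref{th:nested}.

\subsection{Scaling and a priori bounds}

Put $x_n=\sigma_nu_n/\omega$ and write $t$ for $\omega t$. Equation
(\ref{eq:model}) becomes
\begin{equation}
x_n''+\eps x_n'+\lambda x_n+x_n^3+(Wx)_n=g(t),\qquad
(Wx)_n=\frac\gamma z\sum_{j\sim n}x_j, \label{eq:x}
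\end{equation}
with $\eps=\alpha/\omega$, $\gamma=zC/\omega^2\le0.08$,
$\lambda=\omega^{-2}+\gamma\le0.12$ and $g=F/\omega^3$. Antiperiodic now means
$y(t+\pi)=-y(t)$. We write
\[
\ip{y}{\tilde y}=\frac2\pi\int_0^\pi y\tilde y\,dt,\qquad
\|y\|^2=\ip yy,\qquad \|y\|_1=\int_0^\pi|y|\,dt,
\]
so that $\|g\|_1=I/\omega^2\le0.08$. If $y$ and $r$ are antiperiodic and $r$ has
no first harmonic, Fourier series give
\begin{equation}
\|y\|\le\|y'\|,\quad \|y\|_\infty\le\frac{\pi}{\sqrt8}\|y'\|,\quad
\|r\|\le\frac13\|r'\|,\quad \|r\|_\infty\le0.49\|r'\|. \label{eq:fourier}
\end{equation}

The antiperiodic solution of $y''+\eps y'=k$ is
$y=G*k=\int_0^\pi G(\tau)k(t-\tau)\,d\tau$, where
$G'(\tau)=e^{-\eps\tau}/(1+e^{-\eps\pi})$ and $G(\pi)=-G(0)$. Integration gives,
for every real $\eps$,
\begin{equation}
\|G\|_1=\frac{\ln\cosh(\eps\pi/2)}{\eps^2}\le\frac{\pi^2}8<1.234,\qquad
2\|G\|_\infty=\|G'\|_1=\frac{\tanh(\eps\pi/2)}{\eps}\le\frac\pi2 .
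\label{eq:G}
\end{equation}

We also use $c(\theta)=\mathrm{cn}(\theta;1/2)$. It satisfies
$c_{\theta\theta}=-c^3$ and $2c_\theta^2+c^4=1$, whence $|cc_\theta|<0.44$. Its
half-period is $\pi R_0$, with $R_0=2K(1/2)/\pi=1.1803\ldots$ For antiperiodic
$y$,
\begin{equation}
\|y^2\|^2\le0.773\,\|y'\|^4. \label{eq:sobolev}
\end{equation}
Indeed, the quotient $\|y^2\|^2/\|y'\|^4$ has a maximizer by compactness. A
multiple of it solves $y''+y^3=0$, and so equals $Rc(Rt+\theta_0)$ with $R/R_0$
odd. For this function $\|y^2\|^2=\|y'\|^2=2R^4/3$, and the quotient is at most
$3/(2R_0^4)<0.773$.

For a breather put $A=\|x_0\|_\infty$ and $B=\sup_{n\ne0}\|x_n\|_\infty$, and
write
\[
x_0=a\sin(t-\varphi)+r,\qquad a\ge0,
\]
where $r$ has no first harmonic. We call $\varphi$ the phase.

\begin{lemma}\label{lem:bounds}
If an antiperiodic solution of (\ref{eq:x}) has $B\le1/2\le A\le2$, then
\[
0.86<A<1.35,\quad B<0.17,\quad|\eps|<0.11,\quad a>0.91,\quad\|r'\|<0.4 .
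\]
\end{lemma}

\pf{Proof} By time reversal we may assume $\eps\ge0$.

\textit{Tail.} For $n\ne0$ we have $|(Wx)_n|\le\gamma(A+B)/2$. Applying
(\ref{eq:G}) to (\ref{eq:x}) gives
\begin{equation}
B\,(0.8025-1.234B^2)\le0.0629+0.0494A. \label{eq:B}
\end{equation}
The left side is concave. It exceeds $0.163$ on $[0.22,0.5]$ and $0.130$ on
$[0.17,0.5]$. Hence $B<0.22$. In the rest of this proof write $x=x_0$. Then
\begin{equation}
x''+\eps x'+\lambda x+x^3=h,\qquad
\delta\equiv\|h\|_1\le0.08+\pi\gamma B<0.136, \label{eq:center}
\end{equation}
where $h$ is $g$ minus the coupling term.

\textit{Lower bound on $A$.} Pairing (\ref{eq:center}) with $x$ gives
\begin{equation}
0.88\|x'\|^2\le\|x^2\|^2+2\delta A/\pi. \label{eq:virial}
\end{equation}
Since $\|x^2\|\le A\|x'\|$ and $\|x'\|^2\ge8A^2/\pi^2$, we get
$(0.88-A^2)A\le\pi\delta/4<0.107$. This excludes $0.5\le A\le0.86$.

\textit{Damping.} The $\pi$-periodic function
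$P=(x'^2+\lambda x^2+x^4/2)^{1/2}$ satisfies $PP'=hx'-\eps x'^2$. So $P'\le|h|$
and $\max P-\min P\le\delta$. Where $|x|=A$ its value is
$A(\lambda+A^2/2)^{1/2}>\delta$, so $P$ never vanishes. From $\int_0^\pi P'=0$ we
obtain $\eps\int_0^\pi x'^2\le\delta\max P$. As $\int_0^\pi x'^2\ge4A^2/\pi$,
\[
\eps\le\frac{\pi\delta}4\left[\Big(\frac\lambda{A^2}+\frac12\Big)^{1/2}
+\frac\delta{A^2}\right]<0.11 .
\]

\textit{Upper bound on $A$.} Introduce Lyapunov's generalized polar
coordinates $x=Rc(\theta)$, $x'=R^2c_\theta(\theta)$. Then
\[
\theta'=R+\frac{\lambda c^2}R-\frac{hc}{R^2}+\eps cc_\theta ,
\]
and antiperiodicity requires the mean of $\theta'$ to be an odd multiple of
$R_0$. Let $H=(2P^2)^{1/4}$. From $H^4=R^4+2\lambda R^2c^2$ we have
$R\le H\le R+\lambda c^2/R$ and $R^2\ge H^2-\lambda$. The bound on the oscillation
of $P$ gives $A^2-\sqrt2\,\delta\le H^2\le A^2+\lambda+\sqrt2\,\delta$.

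If $1.35\le A\le2$, then $1.276<H<2.08$ and $R^2>1.51$. The last two terms of
$\theta'$ contribute less than $0.029+0.049$ in absolute value to its mean. The
mean therefore lies in $(1.19,2.3)$, which contains no odd multiple of $R_0$.
So $A<1.35$. Now (\ref{eq:B}) gives $B<0.17$, and hence $\delta<0.123$.

\textit{Harmonics.} Chebyshev's cubic gives $|x^3-\frac34A^2x|\le A^3/4$.
Pairing (\ref{eq:center}) with $r$ and using (\ref{eq:fourier}), we find
\[
\Big[1-\tfrac19\big(\lambda+\tfrac34A^2\big)\Big]\|r'\|
\le\frac{\sqrt2}{12}A^3+\frac2\pi\,0.49\,\delta ,
\]
so $\|r'\|<0.4$. By (\ref{eq:fourier}), (\ref{eq:sobolev}) and
(\ref{eq:virial}), $D=\|x'\|$ satisfies $D>0.77$ and
$0.88\le0.773D^2+0.087/D$. The right side increases for $D>0.77$ and equals
$0.86$ at $D=1$. Thus $D>1$ and $a^2=D^2-\|r'\|^2>0.84$. \qedbox

\subsection{One breather for each phase}

The linearization about a breather and its formal adjoint are
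\[
L\xi=\xi''+\eps\xi'+Q\xi,\qquad L^\dagger\psi=\psi''-\eps\psi'+Q\psi,\qquad
Q=\mathrm{diag}(q_n)+W,\quad q_n=\lambda+3x_n^2 .
\]
By Lemma~\ref{lem:bounds}, $0<q_0<5.59$, and $0<q_n<0.21$ for $n\ne0$. Let
$\mathcal X^p$ be the $\ell^p$ space of sequences of continuous antiperiodic
functions, with the supremum norm at each site. Restricted to the tail sites
$n\ne0$, the map $\xi\mapsto G*(Q\xi)$ has norm at most $1.234\times0.29<0.358$
on $\mathcal X^1$ and on $\mathcal X^\infty$. The tail equations are therefore
uniquely solvable in both spaces by a Neumann series.

Write $\chi=(W\xi)_0$. If $\xi$ is bounded and $(L\xi)_n=-\mu x_n'$ for $n\ne0$,
this series and $\|G*x_n'\|_\infty\le\pi B/2$ give
\begin{equation}
\|\chi\|_\infty\le0.0064\|\xi_0\|_\infty+0.034|\mu|. \label{eq:chi}
\end{equation}
For $\mu=0$ the series and (\ref{eq:G}) also give
\begin{equation}
\sum_{n\ne0}\|\xi_n\|_\infty\le2\gamma\|\xi_0\|_\infty,\qquad
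\sum_{n\ne0}\|\xi_n'\|_\infty\le\frac\pi2(1+0.58)\gamma\|\xi_0\|_\infty
\le0.2\|\xi_0\|_\infty. \label{eq:tail}
\end{equation}
The bounds with $\mu=0$ hold for $L^\dagger$ as well. The blocks of
$\xi\mapsto G*(Q\xi)$ that involve site $0$ are compact. Hence $L$ and
$L^\dagger$, written in integral form, are Fredholm of index zero on both spaces.

\begin{lemma}\label{lem:nondeg}
If $\xi\in\mathcal X^\infty$, $L\xi+\mu x'=0$ and
$\ip{\xi_0}{\cos(t-\varphi)}=0$, then $\xi=0$ and $\mu=0$.
\end{lemma}

\pf{Proof} Shift time so that $\varphi=0$. Write $\xi_0=b\sin t+\eta$, where
$\eta$ has no first harmonic, and put $X=\|\xi_0\|$, $Y=\|\eta'\|$. By
(\ref{eq:fourier}) and (\ref{eq:chi}), $\|\chi\|\le0.01(X+Y)+0.05|\mu|$. Pairing
the equation at site $0$ with $\cos t$ gives
\[
-\mu a=\eps b+\ip{(q_0-2.8)\xi_0+\chi}{\cos t}.
\]
Hence $|\mu|\le3.4X+0.012Y$ and $\|\chi\|\le0.18X+0.011Y$.

Next, as in Lazer's argument for indefinite forms \cite{Lazer}, pair the same
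equation with $\eta-b\sin t$. The damping and the cross terms cancel:
\begin{equation}
Y^2-\ip{q_0\eta}\eta+b^2\big(\ip{q_0\sin t}{\sin t}-1\big)
=\ip\chi{\eta-b\sin t}+\mu\ip{r'}\eta. \label{eq:saddle}
\end{equation}
Since $\|\sin^2t\|^2=3/4$, the Cauchy--Schwarz inequality gives
\[
\ip{q_0\sin t}{\sin t}\ge3\|x_0\sin t\|^2\ge4\ip{x_0}{\sin^3t}^2
\ge\tfrac14(3a-\|r\|)^2>1.68 .
\]
Using $b^2=X^2-\|\eta\|^2$ and $\|\eta\|\le Y/3$, the left side of
(\ref{eq:saddle}) is at least $0.68X^2+0.30Y^2$. The right side is at most
$0.18X^2+0.47XY+0.002Y^2$. Since $0.47^2<4\times0.5\times0.298$, we get $X=Y=0$.
Then $\mu=0$, and the tail vanishes by (\ref{eq:tail}). \qedbox

\begin{lemma}\label{lem:family}
For every $g$ and $\varphi$ there is exactly one pair $(x,\eps)$ such that $x$ is
a breather of phase $\varphi$ at damping $\eps$. Write
$\eps=\Lambda(\varphi,g)$. The pair depends analytically on
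$(\varphi,g)\in\mathbb R\times L^1$. It is also continuous when $g$ varies in a
bounded subset of $L^\infty$ with the weak-$*$ topology.
\end{lemma}

\pf{Proof} We solve
\[
x_n=G*\big(g-\lambda x_n-x_n^3-(Wx)_n\big),\qquad \ip{x_0}{\cos(t-\varphi)}=0
\]
for $(x,\eps)\in\mathcal X^\infty\times\mathbb R$. The linearization has index
zero and is injective by Lemma~\ref{lem:nondeg}. So each solution is isolated
and continues analytically in $(\varphi,g,\gamma)$. By Lemma~\ref{lem:bounds} the
continuation is still a breather with $a>0$.

Take solutions along a sequence in which $\varphi$ and $\gamma$ converge and $g$
converges weak-$*$. The values of $\eps$ are bounded and the functions $x_0$ are
uniformly Lipschitz, so both converge along a subsequence. Along it, $G*g$
converges uniformly. The tail equations form a contraction on $B\le0.17$, so the
tails converge in $\mathcal X^\infty$. The limit is a breather.

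The number of solutions is therefore finite and constant along the path
$(\tau g,\tau\gamma)$, $0\le\tau\le1$, with $\lambda$ and $\varphi$ fixed. At
$\tau=0$ the tail vanishes, energy balance gives $\eps=0$, and $x_0$ is a free
oscillation. Its frequency increases strictly with $A$ and lies between $R_0A$
and $(\lambda+A^2)^{1/2}$. For $1/2<A\le2$ it takes the value $1$ exactly once and
takes no other odd integer value. So the number of solutions is one. Uniqueness
and the compactness just proved give the weak-$*$ continuity. \qedbox

\pf{Proof of Theorem~\ref{th:crit}} The admissible values of $\eps$ form the
range of the continuous periodic function $\Lambda(\cdot,g)$, and
\[
\alpha_c[F]=\omega\max_\varphi\Lambda(\varphi,g).
\]
For even $g$, time reversal makes this range symmetric about zero.

By contraction, $y''+\eps y'+(\lambda+\gamma)y+y^3=g$ has an antiperiodic solution
with $|y|\le0.17$. Subtracting this equation from (\ref{eq:x}) and using
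(\ref{eq:G}) gives
$\|x_n-y\|_\infty\le0.14\max_{j\sim n}\|x_j-y\|_\infty$ for $n\ne0$. Iteration
gives exponential decay. \qedbox

For $g=0$, translation invariance makes $\Lambda$ independent of $\varphi$. Its
range is symmetric, so $\Lambda(\varphi,0)=0$.

\subsection{The response at threshold}

Call a $C^2$ antiperiodic function \textit{single-humped} if it has exactly one
critical point per half-period. Such a function is strictly monotone between
consecutive extrema.

\begin{lemma}\label{lem:hump}
If $\psi\ne0$ is a bounded antiperiodic solution of $L^\dagger\psi=0$, then
$s=\sum_n\psi_n$ is single-humped.
\end{lemma}

\pf{Proof} By (\ref{eq:tail}) the sum converges and $y=\psi_0$ is nonzero.
Normalize $\|y\|_\infty=1$. Then
\begin{equation}
y''-\eps y'+q_0y=k,\quad|k|\le0.0064,\qquad|s-y|\le0.16,\qquad|s'-y'|\le0.2 .
\label{eq:y}
\end{equation}

We first show that $y$ has one zero per half-period. Put $\beta=2.81$. For any
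solution of $y''\pm\eps y'+py=k$ with $0\le p\le2\beta$, differentiation of
$N=(y'^2+\beta y^2)^{1/2}$ gives
\begin{equation}
|N'|\le(\sqrt\beta/2+|\eps|)N+|k|. \label{eq:gronwall}
\end{equation}
Every point is within $\pi/2$ of a maximum of $|y|$, so
$N\ge\sqrt\beta\,e^{-0.95\pi/2}-0.0064\pi/2>0.36$. The Pr\"ufer angle
$\vartheta=\arg(y'+2.4\,iy)$ then satisfies
$\vartheta'\le2.4+|\eps|/2+0.0064/0.36<3$, and $\vartheta'=2.4$ at each zero of
$y$. The number of zeros per half-period is thus less than three. It is odd, so
it equals one.

Let $J$ be a closed interval of length $\pi$ on which $y\ge0$, and let $y(t_*)=1$
with $t_*\in J$. Since $|y''-\eps y'|\le5.61$, the distance $\tau$ from $t_*$ to
either end of $J$ satisfies $1\le5.61\,e^{0.11\tau}\tau^2/2$. Hence $\tau>0.55$,
and every point of $J$ is within $2.6$ of $t_*$.

Suppose $s'(t_1)=0$ with $t_1\in J$. Then $|y'(t_1)|\le0.2$. On $J$ we have
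$y''-\eps y'\le0.0064$. Integrating twice from $t_1$ toward $t_*$ yields
\[
1-y(t_1)\le(0.2+0.0064\times2.6)\int_0^{2.6}e^{0.11\tau}d\tau<0.66 .
\]
So $y(t_1)>0.34$ and $s(t_1)>0.18$. Summing the adjoint equations gives
\[
s''-\eps s'=-(\lambda+\gamma)s-3x_0^2y-3\sum_{n\ne0}x_n^2\psi_n .
\]
By (\ref{eq:tail}), $3B^2<0.087$ and $\lambda>\gamma$,
\[
s''(t_1)\le-0.18(\lambda+\gamma)+0.174\gamma<0 .
\]
All critical points of $s$ in $J$ are strict local maxima, so there is at most
one. By antiperiodicity there is at least one. \qedbox

Write $[\psi,\xi]=\sum_n\ip{\psi_n}{\xi_n}$.

\begin{lemma}\label{lem:grad}
If $\partial_\varphi\Lambda(\varphi,g)=0$, there is $\psi\in\mathcal X^1$ with
$L^\dagger\psi=0$ and $[\psi,x']=1$. The single-humped function $s=\sum_n\psi_n$
satisfies, for every excitation $k$,
\[
D_g\Lambda(\varphi,g)\,k=\ip sk,\qquad \ip{s'}g=0 .
\]
\end{lemma}

\pf{Proof} The derivative $\xi=\partial_\varphi x$ obeys
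\begin{equation}
L\xi=-(\partial_\varphi\Lambda)\,x',\qquad\ip{\xi_0}{\cos(t-\varphi)}=-a\ne0.
\label{eq:dphi}
\end{equation}
Here it is a nonzero null vector of $L$, and it annihilates the range of
$L^\dagger$ on $\mathcal X^1$. Since the index is zero, $L^\dagger$ has a null
vector $\psi\ne0$.

Differentiate (\ref{eq:x}) with respect to $g$ and pair with $\psi$. This gives
$[\psi,x']\,D_g\Lambda\,k=\ip sk$. By Lemma~\ref{lem:hump}, $s\ne0$. Hence
$[\psi,x']\ne0$, and we normalize it to $1$. Finally, integration by parts and
(\ref{eq:x}) give $0=[L^\dagger\psi,x']=-\ip{s'}g$. \qedbox

\subsection{Optimal and nested excitations}

Let $\mathcal K$ be a convex, weak-$*$ compact set of excitations with
$\|g\|_1\le0.08$. By Lemma~\ref{lem:family}, $\Lambda$ attains its maximum over
all phases and all $g\in\mathcal K$. Lemma~\ref{lem:grad} applies at each
maximizer $(\varphi_*,g_*)$. Differentiating along segments in $\mathcal K$ gives
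\begin{equation}
\ip s{g-g_*}\le0\qquad\text{for all }g\in\mathcal K. \label{eq:var}
\end{equation}
The function $s$ depends on the unknown maximizer, but it is always
single-humped.

\pf{Proof of Theorem~\ref{th:opt}} Take
$\mathcal K=\{g:\|g\|_\infty\le f,\ \|g\|_1\le\iota\}$, with $f=f_0/\omega^3$ and
$\iota=I/\omega^2$. We use the bathtub principle \cite{LL}. Since $s$ is
single-humped, there is a level $l\ge0$ such that $\{s>l\}$ consists of one
interval of length $\iota/f$ per period, and $\{|s|=l\}$ has measure zero. Thus
\[
\hat g=f\,\mathrm{sgn}(s)\,\mathbf 1_{\{|s|>l\}}
\]
is a translate of the scaled rectangular pulse. For every $g\in\mathcal K$,
\[
\int_0^\pi sg\le\int_0^\pi\big[f\,(|s|-l)_++l\,|g|\big]\le\int_0^\pi s\hat g .
\]
Equality in the first step forces $g=f\,\mathrm{sgn}(s)$ where $|s|>l$, and $g=0$
where $|s|<l$. So (\ref{eq:var}) implies $g_*=\hat g$. Every maximizer is
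therefore a translate of the rectangular pulse. All translates have the same
critical damping, which completes the proof. \qedbox

\pf{Proof of Theorem~\ref{th:nested}} Let $g\ne0$ be the scaled pulse $F$. Let
$\mathcal K$ be the set of pulses lying below $g$ on $(0,\pi/2)$. It is convex,
and weak-$*$ compact by Helly's selection theorem. It suffices to show that every
maximizer has $g_*=g$.

Suppose $g_*=0$. Then every phase is a maximizer, so (\ref{eq:var}) gives
$\ip{s(\cdot-\tau)}g\le0$ for all $\tau$. This correlation is antiperiodic in
$\tau$, so it vanishes identically. But $s$ and $g$ each keep one sign on a
half-period, so both have nonzero first harmonics. This is a contradiction.

Hence $g_*(t)=\mathfrak m([t,\pi/2])$ almost everywhere on $(0,\pi/2)$, for a
nonzero positive measure $\mathfrak m$ on $(0,\pi/2]$. The identity
$\ip{s'}{g_*}=0$ becomes
\[
\int\big[s(\tau)-s(-\tau)\big]\,d\mathfrak m(\tau)=0 .
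\]
Therefore $s(\tau_0)=s(-\tau_0)$ for some $\tau_0\in(0,\pi/2]$, and $s$ has an
extremum at some $t_*\in(-\tau_0,\tau_0)$. Put $s_e(t)=s(t)+s(-t)$.

Suppose the extremum is a maximum. For $\tau_0\le t<\pi/2$, both $t$ and $\pi-t$
lie in $[t_*,t_*+\pi]$, where $s$ decreases strictly. Thus
$s_e(t)=s(t)-s(\pi-t)>0$. Also $s_e(\pi/2)=0$, so in all cases
$s(\pm\tau_0)\ge0$. It follows that $s>0$ on $(-\tau_0,\tau_0)$, and so $s_e>0$ on
all of $[0,\pi/2)$. If the extremum is a minimum, the same argument gives
$s_e<0$ there.

Testing (\ref{eq:var}) with the zero pulse gives $\int_0^{\pi/2}s_eg_*\ge0$.
Hence $s_e>0$. Testing it with $g$ gives $\int_0^{\pi/2}s_e(g-g_*)\le0$. Since
$g\ge g_*$ on this interval, $g_*=g$. \qedbox

\pf{Proof of Corollary~\ref{cor}} For a pulse $w$, the function
$f_0\mapsto\alpha_c[f_0w]$ is continuous and vanishes at zero. It increases
strictly by Theorem~\ref{th:nested}. With Theorem~\ref{th:crit} this gives (a).

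For (b), put $f_0=f_{\rm th}[w]$. Unless $w$ is a translate of $w_{\rm r}$,
Theorem~\ref{th:opt} gives $\alpha\le\alpha_c[f_0w]<\alpha_c[f_0w_{\rm r}]$. By
continuity a smaller amplitude suffices for $w_{\rm r}$. The same argument
compares $w_{\rm r}$ with $w_{\rm sq}$.

For (c), the waveform is a translate of a pulse. Let
$\mathcal F(\phi,m)=\int_0^\phi(1-m\sin^2\theta)^{-1/2}d\theta$. If $m'>m$, the
ratio of the integrands for $m'$ and $m$ increases strictly on $(0,\pi/2)$. So
$\mathcal F(\phi,m)/K(m)$ decreases strictly with $m$ for $0<\phi<\pi/2$.
Consequently $\mathrm{sn}(K(m)\tau;m)$ increases strictly with $m$ for
$0<\tau<1$. Apply Theorem~\ref{th:nested} and argue as in (b). \qedbox

\subsection{Stability above threshold}

Let $0<\alpha<2$. The standard substitution $\xi=e^{-\eps t/2}v$ turns $L\xi=0$
into the Hamiltonian system
\begin{equation}
v''+\tilde Qv=0,\qquad
\tilde Q=Q-\eps^2/4\ge(1-\alpha^2/4)/\omega^2>0. \label{eq:ham}
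\end{equation}
Let $\mathcal M$ be its propagator from $0$ to $\pi$, acting on $Z=(v,v')$ in
complex $\ell^2\times\ell^2$. It preserves the form
$\Omega(Z,\tilde Z)=(v',\tilde v)-(v,\tilde v')$, where the $\ell^2$ product is
linear in its first argument. The next lemma uses an index argument in the
spirit of Bott and Krein \cite{Bott,YS}.

\begin{lemma}\label{lem:floquet}
Suppose that $L$ has a nonzero null vector $\xi\in\mathcal X^\infty$. Then the
spectrum of $\mathcal M$ outside the closed unit disk consists of the
algebraically simple eigenvalue $-e^{\eps\pi/2}$.
\end{lemma}

\pf{Proof} Let $\zeta=e^{2\pi i/3}$. On $\ell^2$-valued $H^1$ functions with
$v(\pi)=\zeta v(0)$ consider
\[
\mathcal B(v)=\int_0^\pi\big[|v'|^2-(\tilde Qv,v)\big]dt .
\]
The Fourier frequencies of such functions lie in $2/3+2\mathbb Z$.

\textit{Step 1: a subspace on which $\mathcal B\le0$ has dimension at most one.}
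On the tail $\tilde Q\le0.29<4/9$, so $\mathcal B$ is coercive there. Write
$v_\perp$ for the tail of $v$. The terms coupling it to site $0$ are bounded by
$2\gamma z^{-1/2}|v_0||v_\perp|\le0.15|v_\perp|^2+0.022|v_0|^2$. Hence
\[
\mathcal B(v)\ge\int_0^\pi\big[0.004|v_\perp|^2+|v_0'|^2-p|v_0|^2\big]dt,\qquad
p=q_0-\frac{\eps^2}4+0.022\in(0,2\beta).
\]

Let $\Delta$ be the trace of the time-$\pi$ propagator of $y''+py=0$. It does
not depend on the time origin. To estimate it, take $\xi$ real and choose the
origin and normalization so that $\xi_0(0)=\|\xi_0\|_\infty=1$. By
(\ref{eq:chi}), $y=e^{\eps t/2}\xi_0$ satisfies
$|y''+py|\le0.0284\,e^{\eps t/2}$. Homogeneous solutions obey
$y(\pi)+y(-\pi)=\Delta\,y(0)$. Variation of constants and (\ref{eq:gronwall}),
applied without damping, therefore give
\[
\Big|\Delta+2\cosh\frac{\eps\pi}2\Big|\le2\cosh\frac{\eps\pi}2\times0.0284
\int_0^\pi\frac{e^{\sqrt\beta\,\tau/2}}{\sqrt\beta}\,d\tau
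<0.27\times2\cosh\frac{\eps\pi}2 .
\]
So $\Delta<-1=\zeta+\bar\zeta$.

Let $E_1<E_2<\cdots$ be the eigenvalues of $-d^2/dt^2-p$ with Floquet multiplier
$\zeta$. By the theory of Hill's equation \cite{Eastham},
$\Delta<\zeta+\bar\zeta$ means that $E_{2j-1}<0<E_{2j}$ for some $j$. Since
$E_3\ge(8/3)^2-2\beta>0$, we have $j=1$. This proves Step 1.

\textit{Step 2: an identity.} Let $v$ be any solution of (\ref{eq:ham}), with
initial value $Z$. Define the constant vector
\[
b=\frac{\zeta v(0)-v(\pi)}{1-\zeta}
=-\frac{v(0)+v(\pi)}2+\frac{i\sqrt3}6\,\big[v(0)-v(\pi)\big].
\]
Then $v+b$ satisfies the boundary condition. Integration by parts gives
\begin{align}
\mathcal B(v+b)+\int_0^\pi(\tilde Qb,b)\,dt
&=\mathrm{Re}\,\big[(v',v+2b)\big]_0^\pi\nonumber\\
&=\mathrm{Re}\,\Omega(Z,\mathcal MZ)
-\frac{\sqrt3}6\,\mathrm{Im}\,\Omega(\mathcal MZ-Z,\mathcal MZ-Z).
\label{eq:identity}
\end{align}

\textit{Step 3: the essential spectrum.} Apply (\ref{eq:identity}) to the tail
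system alone. If its propagator had spectral radius greater than one, it would
have unit approximate eigenvectors $Z_j$ for a number of modulus greater than
one. Invariance of $\Omega$ gives $\Omega(Z_j,Z_j)\to0$, so the right side of
(\ref{eq:identity}) tends to zero. By coercivity and (\ref{eq:ham}), $b\to0$ and
$v+b\to0$ in $H^1$. This contradicts $|Z_j|=1$.

Restoring site $0$ and its bonds changes the generator by a continuous family of
finite-rank operators, and so changes the propagator by a compact operator. The
spectrum of $\mathcal M$ outside the closed unit disk therefore consists of
isolated eigenvalues of finite multiplicity.

\textit{Step 4: counting.} Let $\mathcal E$ be a finite sum of the corresponding
generalized eigenspaces. On $\mathcal E$ we have $\mathcal M^{-j}\to0$, so $\Omega$
vanishes there. By (\ref{eq:identity}), $\mathcal B(v+b)\le0$ for all
$Z\in\mathcal E$. The linear map $Z\mapsto v+b$ is injective, because
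(\ref{eq:ham}) has no nonzero constant solution. Step 1 gives
$\dim\mathcal E\le1$. Finally, $\xi$ is summable by (\ref{eq:tail}), and
$e^{\eps t/2}\xi$ supplies the stated eigenvalue. \qedbox

\pf{Proof of Theorem~\ref{th:stab}} Let $f_*=f_{\rm th}[w]/\omega^3$, and let
$\varphi_*$ maximize $\Lambda(\cdot,f_*w)$. The maximum equals $\eps$. The proof of
Theorem~\ref{th:nested} shows that $\partial_f\Lambda=\ip sw>0$ at this point. So
$\Lambda(\varphi,fw)=\eps$ defines an analytic function $f(\varphi)$ near
$\varphi_*$, with minimum value $f_*$.

This function is not constant, since the analytic function
$\Lambda(\cdot,f_*w)$ takes both values $\pm\eps$. Along the curve,
$\partial_\varphi\Lambda=-f'(\varphi)\,\partial_f\Lambda$ therefore has opposite
strict signs on the two sides of $\varphi_*$. Each side covers all amplitudes
slightly above $f_*$.

We now use the exchange-of-stability argument of Ref.~\cite{CR}. By
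(\ref{eq:dphi}) and Lemma~\ref{lem:floquet}, for $\varphi$ near $\varphi_*$ the
time-$\pi$ propagator of $L\xi=0$ has a simple real eigenvalue $-e^{\nu\pi}$, with
$\nu(\varphi_*)=0$. The rest of its spectrum lies in a fixed disk of radius less
than one. The left eigenvector gives an antiperiodic null vector $\psi^\varphi$ of
the adjoint of $L+\nu(2\,d/dt+\nu+\eps)$. It is continuous in $\mathcal X^1$,
because the tail equations remain invertible for small $\nu$. Pairing with
(\ref{eq:dphi}) yields
\[
(\partial_\varphi\Lambda)\,[\psi^\varphi,x']
=\nu\,[\psi^\varphi,2\xi'+(\nu+\eps)\xi].
\]

At $\varphi_*$ the first bracket is nonzero by Lemma~\ref{lem:grad}. The second
is twice the conserved quantity
$\sum_n(\psi_n\xi_n'-\psi_n'\xi_n+\eps\psi_n\xi_n)$. This is the pairing of the
left and right eigenvectors, and it is nonzero because the eigenvalue is
algebraically simple. Thus $\nu$ changes sign at $\varphi_*$. On the side where
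$\nu<0$ the spectral radius is less than one. The period map for perturbations
is smooth on $\ell^2\times\ell^2$, so exponential asymptotic stability follows.
\qedbox

\subsection{Other potentials}

\pf{Proof of Theorem~\ref{th:general}} Use the same scaling, and write $U$ for
the scaled free oscillation. The quartic potential entered the proofs of
Theorems \ref{th:crit}--\ref{th:nested} and Corollary~\ref{cor} only through
the contraction on the tail and Lemmas \ref{lem:family} and \ref{lem:hump}. We
check these three ingredients.

At site $0$, $\eps\|x_0'\|^2=\ip h{x_0'}$, where $h$ is the excitation minus all
coupling terms, so that $\|h\|_1=O(I+C)$. Since $|G'|\le1$, $\|x_0'\|_\infty$ is
bounded independently of $\eps$. For small $\varrho$, $\|x_0'\|$ is bounded below.
Hence $\eps=O(I+C)$ for every breather. By nonresonance,
$d^2/dt^2+\eps\,d/dt+V''(0)/\omega^2$ then has a uniformly bounded inverse on
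antiperiodic functions. With this inverse in place of $G$, the tail equations
are a contraction for small $\varrho$, $C$ and $I$.

At $g=C=\eps=0$, the system in Lemma~\ref{lem:nondeg} reduces to the variational
equation of $U$ with the added term $\mu U'$. Pairing with $U'$ gives $\mu=0$.
Since the period has nonzero derivative, $\xi_0$ is a multiple of $U'$. The first
harmonic of $U$ is nonzero, so the phase condition gives $\xi_0=0$. The implicit
function theorem, applied uniformly in the phase, now gives existence,
uniqueness and analyticity in Lemma~\ref{lem:family}, if we first choose
$\varrho$ small and then $C_0$ and $I_0$. Weak-$*$ continuity follows from the
same compactness argument as before.

Finally, let $\psi$ be an adjoint null vector with $\|\psi_0\|_\infty=1$. The sum
of its tail is $O(C)$ in $C^2$. Along any sequence with $C,I\to0$, a subsequence
of the functions $\psi_0$ converges in $C^2$ to a nonzero multiple of a translate
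of $U'$. By the sign condition on $V'$, $U''$ vanishes only where $U=0$, and there
$U'''=-V''(0)U'/\omega^2\ne0$. So $U'$ has exactly one critical point per
half-period, and it is nondegenerate. This property is open in $C^2$, which
proves Lemma~\ref{lem:hump} for small $C_0$ and $I_0$. \qedbox

\section{Conclusions}

At fixed period, amplitude and impulse, the rectangular pulse is the unique best
excitation for a one-site breather. If only period and amplitude are fixed, the
square wave is. Finite damping and coupling change the value of the threshold,
but they produce no correction to these shapes. The impulse principle proposed
in Ref.~\cite{CCP} holds exactly in two forms: for the best achievable
threshold, and along families of nested symmetric pulses. It does not order
arbitrary waveforms.

The results concern antiperiodic excitations and stationary one-site breathers
with the same symmetry. Stability has been proved only near threshold and for
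the $\phi^4$ potential, and the sine-Gordon parameter range is not explicit. We
have not treated multisite or subharmonic breathers, nor the onset of motion in
the Frenkel--Kontorova chain. Whether rectangular pulses remain optimal for
those problems is left open.

\end{document}
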